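\documentclass{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{Total Scalar Curvature and Killing Fields in Dimension Three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Besse conjectured that the critical points of the total scalar curvature, among unit volume metrics of constant scalar curvature, are Einstein. We prove this, with no curvature assumption, for every metric with a non-zero Killing field on a closed three-manifold whose fundamental group has no non-abelian free subgroup. This covers the sphere, all spherical space forms and $S^1\times S^2$. Without any symmetry or topological assumption, we prove the conjecture in dimension three when the normal Ricci curvature has non-negative integral over each component of one level surface of the potential.
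\end{abstract}

\section{Introduction}
Let $M$ be a closed connected manifold of dimension $n\ge3$. For a metric $g$, write $s_g$, $r_g$ and $z_g=r_g-\frac{s_g}{n}g$ for the scalar curvature, the Ricci tensor and the traceless Ricci tensor. The adjoint of the linearized scalar curvature is
$$s_g'^*(f)=Ddf-(\Delta f)g-fr_g,$$
where $Ddf$ is the Hessian and $\Delta=\tr Dd$. Consider the functional $g\mapsto\int_Ms_g\,dv_g$ on the set of unit volume metrics of constant scalar curvature. Its critical points satisfy the critical point equation (CPE)
\be\label{cpe}
z_g=s_g'^*(f)
\ee
for a function $f$ of mean value zero. We call a solution $(g,f)$, with $s_g$ constant, non-trivial if $f\not\equiv0$. The following problem comes from \cite{Besse}.
\vskip .5pc\noindent
{\bf Conjecture I.} {\it Every solution of (\ref{cpe}) is Einstein.}
\vskip .5pc
By Obata's theorem \cite{Obata}, a non-trivial Einstein solution is a round sphere. Hwang \cite{Hwang} proved the conjecture when $f\ge-1$. Most later results place a condition on the curvature at every point. We shall use the following one.

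\begin{theorem}[Yun, Chang and Hwang \cite{YCH}]\label{thmYCH}
A non-trivial solution of the CPE with harmonic curvature is a round sphere. In particular, so is a locally conformally flat one.
\end{theorem}

The second assertion is also contained in the work of Qing and Yuan \cite{QY} on Bach-flat solutions. In dimension three the conjecture was proved for non-negative sectional curvature by Baltazar \cite{Bal}, for non-negative Ricci curvature by He \cite{He}, and under various constraints on $z_g$ by Li and Yu \cite{LY}. Fang and Yuan \cite{FY} studied the level set $\{f=-1\}$ by means of the Brown--York mass.

Our main result replaces all curvature conditions by one continuous symmetry.

\begin{theorem}\label{thmA}
Let $(g,f)$ be a non-trivial solution of the CPE on a closed three-manifold $M$ such that $\pi_1(M)$ has no non-abelian free subgroup. If $g$ has a non-zero Killing field, then $(M,g)$ is a round sphere.
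\end{theorem}

\begin{corollary}
On $S^3$, on any three-dimensional spherical space form, and on $S^1\times S^2$, Conjecture I holds for all metrics with infinite isometry group.
\end{corollary}

These are all the orientable prime three-manifolds that admit positive scalar curvature. Under the hypotheses of Theorem~\ref{thmA}, equation (\ref{cpe}) is still a system of partial differential equations, on a two-dimensional orbit space. We show that for a non-Einstein solution the Killing field points in the direction of largest Ricci curvature. The corresponding eigenvalue $\mu$ of $z_g$ is positive, and multiplying the quotient metric by $\mu^{2/3}$ makes its curvature non-positive. The Gauss--Bonnet theorem then leaves only a borderline case, which reduces to Theorem~\ref{thmYCH}.

Our second result needs no symmetry. Apart from finitely many points, the set $\{f=-1\}$ is a closed surface. Let $\nu$ be its unit normal and $A$ its second fundamental form.

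\begin{theorem}\label{thmB}
Let $(g,f)$ be a non-trivial solution of the CPE on a closed three-manifold. Suppose that every two-dimensional component $\Sigma$ of $\{f=-1\}$ satisfies
\be\label{hyp}
\int_\Sigma\big(r_g(\nu,\nu)+|A|^2\big)>0 .
\ee
Then $(M,g)$ is a round sphere. In particular, this holds if $\int_\Sigma r_g(\nu,\nu)\ge0$ for every such $\Sigma$.
\end{theorem}

This contains He's theorem, and it uses the curvature only on one level set. The proof rests on the fact that $g+(1+f)^2d\theta^2$ always has harmonic Weyl tensor, which is familiar in relativity for static fluids of constant density. To this metric we adapt Gursky's integral estimate \cite{Gursky}. Ambrozio \cite{Amb} applied the same circle of ideas to vacuum static three-manifolds, where the four-dimensional metric is Einstein. The conformal factor $\mu^{2/3}$ is modelled on the factor $|W^+|^{2/3}$ of Derdzi\'nski \cite{Der}.

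We do not settle Conjecture I in full, even in dimension three. Remark~\ref{rem} explains why our argument needs the condition on $\pi_1(M)$.

Section 2 collects basic facts about the CPE. In Section 3 we decompose $z_g$ with respect to a Killing field and derive the equations satisfied by its components. Section 4 rules out the case in which $z_g$ has a double positive eigenvalue everywhere. Theorem~\ref{thmA} is proved in Section 5 and Theorem~\ref{thmB} in Section 6.

\section{Preliminaries}
From now on $n=3$, $(g,f)$ is a non-trivial solution, and we drop the subscript $g$. The trace of (\ref{cpe}) is $\Delta f=-\frac s2f$, so $s>0$. The equation is scale invariant, and we normalize $s=6$. With $h=1+f$ it becomes
\be\label{cpe1}
Ddh=hz-(h-1)g,\qquad \Delta h=-3(h-1),\qquad r=z+2g .
\ee
Since $s$ is constant, $\dv z=0$. Hence
\be\label{div}
\dv\big(z(\nabla h)\big)=h|z|^2 .
\ee
Put $B=\{h=0\}$. The next proposition is well known; see \cite{Hwang,YCH}.

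\begin{proposition}\label{propB}
The set $B$ consists of finitely many non-degenerate local minima of $h$ and a closed embedded surface. On each component $\Sigma$ of this surface, $w=|\nabla h|$ is a positive constant, and $A=w^{-1}g|_\Sigma$ with respect to $\nu=\nabla h/w$. If $z\not\equiv0$, then $\{h<0\}$ is non-empty and $z$ does not vanish identically on it.
\end{proposition}

\begin{proof}
On $B$ we have $Ddh=g$, and so $\nabla|\nabla h|^2=2\nabla h$. This gives the first two assertions. By (\ref{div}), $\int_Mh|z|^2=0$. Since $B$ has measure zero, the last assertion follows.
\end{proof}

By Obata's theorem it suffices, in both Theorem~\ref{thmA} and Theorem~\ref{thmB}, to reach a contradiction from $z\not\equiv0$. {\it We assume $z\not\equiv0$ for the rest of the paper.}

\section{Killing Fields}
In Sections 3--5 we suppose that $g$ has a non-zero Killing field. Passing to a double cover, we may take $M$ oriented. The isometry group is compact and of positive dimension, so it contains a circle. Let $\xi$ generate the effective action of this circle, with period $2\pi$, and put $a=|\xi|$.

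Equation (\ref{cpe}) is affine in $f$. The average of $f$ over the circle is therefore another solution, and it is non-trivial because $z\not\equiv0$. So we may assume that $\xi(h)=0$.

\begin{lemma}\label{twist}
The plane field $\xi^\perp$ is integrable on $\{a>0\}$.
\end{lemma}

\begin{proof}
Write $D_X\xi=\zeta\times X$, where $\zeta=\frac12\curl\xi$, and let $\vartheta=\langle\xi,\zeta\rangle$. We must show that $\vartheta=0$. For a Killing field, $\curl\zeta=r(\xi)$ and $D_\xi\zeta=D_\zeta\xi=0$. These give $\nabla\vartheta=\xi\times r(\xi)$. By (\ref{cpe1}), $h\,r(\xi)$ differs by a multiple of $\xi$ from $D_\xi\nabla h=D_{\nabla h}\xi=\zeta\times\nabla h$. Thus
$$h\nabla\vartheta=\xi\times(\zeta\times\nabla h)=-\vartheta\nabla h .$$
So $h\vartheta$ is constant. Since $B$ is non-empty and has measure zero, $\vartheta=0$.
\end{proof}

The orbit space $O=M/S^1$ is a compact connected two-dimensional orbifold. Its cone points are the exceptional orbits, and its boundary, possibly empty, consists of the circles of fixed points \cite{Orlik}. Local arguments at a cone point are understood in a uniformizing chart. Let $\gamma$ be the quotient metric and $K$ its Gauss curvature. By Lemma~\ref{twist}, on $\{a>0\}$ we have locally
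$$g=\gamma+a^2d\phi^2,\qquad \xi=\partial_\phi .$$
Accordingly $z$ decomposes as
\be\label{decomp}
z=\Big(Q-\frac\mu2\gamma\Big)+\mu\,a^2d\phi^2,
\ee
where $\mu$ is a function and $Q$ is a traceless symmetric tensor on $O$. We denote the eigenvalues of $Q$ by $\pm q$, with $q\ge0$.

Near a fixed circle, take cylindrical Fermi coordinates $(x,y,\phi)$ built from a parallel normal frame, with $x$ the distance to the circle. Then
$$g=dx^2+b^2dy^2+a^2(d\phi+\omega_0\,dy)^2,$$
where $\omega_0\to0$ as $x\to0$. Lemma~\ref{twist} says that $\partial_x\omega_0=0$, so $\omega_0=0$. Hence $\{\phi=0,\pi\}$ is a smooth totally geodesic surface, on which the half-turn acts as a reflection. It follows that $\gamma$, $h$, $\mu$ and $Q$ are smooth up to $\partial O$, that $\partial O$ is geodesic, and that
\be\label{neu}
a=x+O(x^3),\qquad \partial_x\mu=\partial_xh=0\ \text{ on }\partial O .
\ee

In the remainder of this section, $\nabla$, $\Delta$ and $\dv$ refer to $\gamma$. We identify vectors with covectors. Put
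$$\rho=a|h|,\qquad O^*=\{\rho>0\},$$
and on $O^*$ define
$$\alpha=d\log a,\qquad \beta=d\log|h|,\qquad \omega=\alpha-\beta,\qquad m=\rho^{3/2}\mu .$$
The warped product formulae
$$r|_\gamma=K\gamma-\frac{\nabla^2a}a,\qquad r(\xi,\xi)=-a\Delta a,\qquad Ddh(\xi,\xi)=a\langle da,dh\rangle$$
turn (\ref{cpe1}) into
\be\label{hess}
\frac{\nabla^2a}{a}=-Q-\Big(1+\frac\mu2\Big)\gamma,\qquad
\frac{\nabla^2h}{h}=Q-\Big(1+\frac\mu2-\frac1h\Big)\gamma,
\ee
\be\label{ab}
\langle\alpha,\beta\rangle=\mu-1+\frac1h,\qquad K=1-\mu .
\ee
The terms $1/h$ distinguish the CPE from the vacuum static equation. They cancel in all of the following identities.

\begin{lemma}\label{ident}
On $O^*$ we have
\begin{align}
dm&=\rho^{3/2}Q\omega,\label{i1}\\
\dv(\rho^{1/2}Q)&=\tfrac34\rho^{1/2}\mu\,\omega,\label{i2}\\
\Delta\log\rho&=-2-4\mu-|\omega|^2,\label{i3}\\
\Delta m&=\tfrac34|\omega|^2m-4\rho^{3/2}q^2 .\label{i4}
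\end{align}
\end{lemma}

\begin{proof}
By (\ref{hess}) and (\ref{ab}),
\begin{align*}
d\langle\alpha,\beta\rangle&=\frac{\nabla^2a}{a}\,\beta+\frac{\nabla^2h}{h}\,\alpha-\langle\alpha,\beta\rangle(\alpha+\beta)\\
&=Q\omega-\frac32\mu(\alpha+\beta)-\frac\beta h .
\end{align*}
The left side equals $d\mu-\beta/h$. Hence
\be\label{dmu}
d\mu=Q\omega-\tfrac32\mu(\alpha+\beta),
\ee
which is (\ref{i1}) because $d\log\rho=\alpha+\beta$.

The tensor $z$ is divergence free on $M$. In terms of (\ref{decomp}), this means
$$\dv Q-\tfrac12d\mu+Q\alpha-\tfrac32\mu\alpha=0 .$$
Substituting (\ref{dmu}) gives $\dv Q=-\frac12Q(\alpha+\beta)+\frac34\mu\omega$, which is (\ref{i2}).

The traces of (\ref{hess}) give $\Delta\log\rho=-4-2\mu+2/h-|\alpha|^2-|\beta|^2$. Now (\ref{i3}) follows from $|\alpha|^2+|\beta|^2=|\omega|^2+2\langle\alpha,\beta\rangle$ and (\ref{ab}).

Finally, (\ref{i1}) and (\ref{i2}) give
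$$\rho^{-3/2}\Delta m=Q(\alpha+\beta,\omega)+\tfrac34\mu|\omega|^2+\langle Q,\nabla\omega\rangle .$$
By (\ref{hess}) and $|Q|^2=2q^2$,
$$\langle Q,\nabla\omega\rangle=-2|Q|^2-Q(\alpha,\alpha)+Q(\beta,\beta)=-4q^2-Q(\alpha+\beta,\omega).$$
This proves (\ref{i4}).
\end{proof}

\begin{lemma}\label{bdry}
On $O\setminus O^*$ we have $q=\frac32|\mu|$. On the surface part of $B$ we have $Q\,dh=-\frac32\mu\,dh$.
\end{lemma}

\begin{proof}
At a fixed point $z$ is invariant under rotation about the axis. So $Q\partial_x=\frac32\mu\,\partial_x$ on $\partial O$. The isolated points of $B$ are fixed by the circle, so they lie on $\partial O$. At the remaining points of $B$, multiply (\ref{dmu}) by $h$ and let $h\to0$.
\end{proof}

\begin{proposition}\label{pos}
The function $\mu$ is positive on all of $O$.
\end{proposition}

\begin{proof}
Let $U$ be one of the finitely many components of $O^*$. Its frontier is non-empty, and $m$ vanishes there. By (\ref{i4}), $m$ is a supersolution of
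$$L=\Delta-\tfrac34|\omega|^2 .$$
The strong maximum principle shows that either $m>0$ on $U$ or $m\equiv0$ on $U$. In the second case (\ref{i4}) gives $q\equiv0$, so $z$ vanishes over $U$.

We claim that in the first case $\mu>0$ on the closure $\overline U$. Let $p=8/5$ and $c=p^2-p-\frac34>0$. From (\ref{i3}) and (\ref{ab}),
\begin{align*}
\rho^{-p}L\rho^p&=p^2|\alpha+\beta|^2-\Big(p+\frac34\Big)|\omega|^2+O(1)\\
&=c\big(|\alpha|^2+|\beta|^2\big)+\frac{4p^2-2c}{h}+O(1).
\end{align*}
This tends to $+\infty$ at every frontier point of $U$. Indeed, at a point of $\partial O$ with $h\neq0$ we have $|\alpha|\to\infty$. At a regular zero of $h$, the term $|\beta|^2\sim w^2/h^2$ dominates $1/|h|$. Near an isolated zero, $h$ is positive and $4p^2-2c>0$.

Thus $L\rho^p\ge0$ on $U\cap\{\rho<\delta\}$ for some $\delta>0$. Choose $\epsilon>0$ with $m\ge\epsilon\rho^p$ on the compact set $U\cap\{\rho\ge\delta\}$. By the maximum principle this inequality holds on all of $U$. That is,
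$$\mu\ge\epsilon\rho^{1/10}\quad\text{on }U .$$
By Proposition~\ref{propB} and (\ref{neu}), each frontier point is the endpoint of a curve in $U$ along which $\rho\ge c'd^{\,3}$, where $c'>0$ and $d$ is the distance to that point. (The exponent $3$ is needed only at isolated zeros of $h$.) Along this curve $\mu\ge c''d^{\,3/10}$ with $c''>0$. As $\mu$ is Lipschitz, it cannot vanish at the endpoint. This proves the claim.

The open set $\{\mu>0\}$ is therefore a finite union of sets $\overline U$, and hence closed. It is non-empty because $z\not\equiv0$. Since $O$ is connected, it is all of $O$.
\end{proof}

We may now define the continuous function
$$t=q/\mu$$
on $O$. Lemma~\ref{bdry} shows that $t=\frac32$ on $O\setminus O^*$.

\section{A Special Case}
Here we exclude the possibility that $t$ equals $\frac32$ everywhere.

\begin{proposition}\label{special}
The function $t$ is not identically $\frac32$.
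\end{proposition}

\begin{proof}
Suppose that it is. Then $z$ has eigenvalues $-2\mu,\mu,\mu$, so $\mu=|z|/\sqrt6$ is a smooth positive function on $M$. We have
$$z=\mu\,(g-3\,e\otimes e),$$
where $e$ is a smooth unit vector field, defined up to sign and orthogonal to $\xi$. Put $\sigma=\mu^{1/3}$, $\hat g=\sigma^2g$ and $\hat e=e/\sigma$.

We first show that $\hat e$ is parallel for $\hat g$. The equation $\dv z=0$ on $M$ says that
$$D_ee=(\nabla\log\sigma)^\perp,\qquad \dv e=-2e(\log\sigma),$$
where $\perp$ denotes the part orthogonal to $e$. Hence $\hat e$ is geodesic and divergence free for $\hat g$. Evaluating (\ref{dmu}) on $e$ and using $Qe=-\frac32\mu e$, we get
\be\label{esig}
e(\log\sigma)=-\alpha(e).
\ee
So $e(\sigma a)=0$. As $\hat g=\sigma^2\gamma+(\sigma a)^2d\phi^2$, this means that $\hat D_\xi\hat e=0$. The surfaces orthogonal to $\xi$ are totally geodesic, so the direction orthogonal to both $e$ and $\xi$ is an eigendirection of $\hat D\hat e$. Its eigenvalue is the divergence of $\hat e$, which is zero. Thus $\hat D\hat e=0$ on a dense set, and hence everywhere.

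By de Rham's theorem, the universal cover of $(M,\hat g)$ is a product $(\mathbb R\times N,d\tau^2+g_N)$ with $\hat e=\pm\partial_\tau$. Let $\Sigma$ be a two-dimensional component of $B$. By Lemma~\ref{bdry}, $e=\pm\nu$ along $\Sigma$. So we may assume that $\{0\}\times N$ covers $\Sigma$.

Let $K_N$ be the Gauss curvature of $N$. The conformal change formula for $g=\sigma^{-2}\hat g$ shows that
$$z=\sigma\,(g_N-2\,d\tau^2)\quad\text{is the traceless part of}\quad K_Ng_N+\sigma^{-1}\hat Dd\sigma .$$
The mixed components give $\sigma=\sigma_0(\tau)+\psi$, with $\psi$ a function on $N$. The components along $N$ show that the Hessian of $\psi$ is a multiple of $g_N$. Comparing the $\tau$-direction with $N$ gives
$$K_N\sigma-3\sigma^2=\sigma_0''-\tfrac12\Delta_N\psi .$$
Differentiate this first in $\tau$ and then along $N$. We obtain
$$\sigma_0'\,(dK_N-6\,d\psi)=0 .$$
By (\ref{ab}), $\alpha(\nu)=1/w$ on $\Sigma\cap\{a>0\}$. So (\ref{esig}) gives $\sigma_0'(0)\ne0$, and therefore $dK_N=6\,d\psi$.

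The function $\psi=\sigma-\sigma_0(0)$ descends to the closed surface $\Sigma$, and its $g_N$-gradient is a conformal vector field. The Kazdan--Warner identity \cite{BE} states that $\int X(K_N)=0$ for every conformal field $X$ on a closed surface. Hence $\int_\Sigma|d\psi|^2=0$, and $K_N$ is constant. It follows that $\hat g$, and so $g$, is locally conformally flat. Theorem~\ref{thmYCH} now contradicts $z\not\equiv0$.
\end{proof}

\section{The proof of Theorem~\ref{thmA}}
All operators in this section refer to $\gamma$. Since $|Q\omega|^2=q^2|\omega|^2$, equations (\ref{i1}) and (\ref{i4}) give
\be\label{logm}
\Delta\log m=\Big(\frac34-t^2\Big)|\omega|^2-4t^2\mu\quad\text{on }O^* .
\ee
The eigenvalues of $z$ are $\mu$ and $-\frac\mu2\pm q$. The next lemma says that $\mu$ is the largest.

\begin{lemma}\label{pinch}
We have $t\le\frac32$ on $O$.
\end{lemma}

\begin{proof}
Work on the open subset of $O^*$ where $q>0$. There $E=Q/q$ is a reflection. Take a local orthonormal frame with $Ee_1=e_1$ and $Ee_2=-e_2$, and write $\nabla e_1=\varpi\,e_2$. Then $E\dv E=-2*\varpi$ and $\dv(*\varpi)=K$. Applying $E$ to (\ref{i2}) and dividing by $\rho^{1/2}q$, we find
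$$d\log(\rho^{1/2}q)-2*\varpi=\frac3{4t}E\omega=\frac3{4t^2}\,d\log m,$$
where the last step is (\ref{i1}). Take the divergence, and use
$$\log t=\log(\rho^{1/2}q)-\log m+\log\rho .$$
The result is
$$\Delta\log t+\frac3{2t^2}\langle d\log m,d\log t\rangle
=2K+\Big(\frac3{4t^2}-1\Big)\Delta\log m+\Delta\log\rho .$$
By (\ref{ab}), (\ref{i3}) and (\ref{logm}), the right side equals
$$(4t^2-9)\mu+\Big(t^2-\frac52+\frac9{16t^2}\Big)|\omega|^2
=\Big(t^2-\frac94\Big)\Big[4\mu+\Big(1-\frac1{4t^2}\Big)|\omega|^2\Big].$$
This is strictly positive where $t>\frac32$. If the maximum of $t$ exceeded $\frac32$, it would be attained at a point of $O^*$ with $q>0$. The left side is non-positive at such a point, which is a contradiction.
\end{proof}

\begin{proposition}\label{euler}
The orbifold Euler characteristic $\chi(O)$ is negative.
\end{proposition}

\begin{proof}
We have $\log\mu=\log m-\frac32\log\rho$. So (\ref{logm}), (\ref{i3}) and $K=1-\mu$ give
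\be\label{key}
\Delta\log\mu=3K+\Big(\frac94-t^2\Big)\big(4\mu+|\omega|^2\big)\quad\text{on }O^* .
\ee
By Proposition~\ref{pos}, $\log\mu$ is smooth on all of $O$, including the set $h=0$. By (\ref{neu}), its normal derivative vanishes on the geodesic boundary $\partial O$. The complement of $O^*$ has measure zero. Integrating (\ref{key}) and applying the Gauss--Bonnet theorem, we obtain
$$6\pi\chi(O)=-\int_O\Big(\frac94-t^2\Big)\big(4\mu+|\omega|^2\big).$$
The integrand is non-negative by Lemma~\ref{pinch}. It is positive on a non-empty open set by Propositions~\ref{pos} and~\ref{special}.
\end{proof}

We can now finish the proof. Regard $O$ as an orbifold with ordinary boundary. Removing tubular neighborhoods of the fixed circles from $M$ leaves a Seifert fibration over $O$, and gluing them back kills only the class of the fiber. So $\pi_1(M)$ surjects onto the orbifold fundamental group of $O$. Since $\chi(O)<0$, the latter contains a non-abelian free group, and this subgroup lifts to $\pi_1(M)$. If we passed to a double cover in Section 3, it is still a subgroup of the original fundamental group. This contradicts the hypothesis, and Theorem~\ref{thmA} is proved. \qed

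\begin{remark}\label{rem}
Lemma~\ref{ident} and equation (\ref{key}) hold unchanged for the vacuum static equation $Ddh=hz-hg$. Axisymmetric static solutions with three horizons have been found numerically \cite{DGSW}, and their doubles have $\chi(O)<0$. So these identities alone should not be expected to remove the condition on $\pi_1(M)$. In the static case $\gamma+a^2d\phi^2+h^2d\theta^2$ is a toric Einstein metric. Such metrics are the subject of the recent preprint \cite{toric}, which we have not examined, and we make no claim of priority for the static versions of our identities.
\end{remark}

\section{The proof of Theorem~\ref{thmB}}
We now assume no symmetry, and unbarred operators refer to $g$. By Proposition~\ref{propB}, there is a component $\Omega$ of $\{h<0\}$ on which $z\not\equiv0$. Its boundary is a union of two-dimensional components of $B$, with outward normal $\nu$. Put $u=-h$. Then
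$$Ddu=uz-(1+u)g,\qquad \nabla u=-w\nu\ \text{ on }\partial\Omega .$$
Integrating $\Delta u$ and (\ref{div}) over $\Omega$ gives
\be\label{ints}
3\int_\Omega(1+u)=\int_{\partial\Omega}w,\qquad
\int_\Omega u|z|^2=-\int_{\partial\Omega}w\,z(\nu,\nu).
\ee

Consider the metric $\bar g=g+u^2d\theta^2$ on $\Omega\times S^1$. Let $\bar s$ be its scalar curvature and $P=\frac12(\bar r-\frac16\bar s\bar g)$ its Schouten tensor. On functions independent of $\theta$, its Laplacian is $\bar\Delta=u^{-1}\dv(u\nabla\,\cdot\,)$.

\begin{lemma}\label{weyl}
We have $\bar s=12+6/u$ and $P=\frac12\bar g+u\,d\theta^2$. The Weyl tensor of $\bar g$ is harmonic. For either local orientation, $W^+$ has the same eigenvalues as $-z$.
\end{lemma}

\begin{proof}
Let $e_1,e_2,e_3$ be an orthonormal eigenbasis of $z$, with eigenvalues $z_i$, and let $e_4=\partial_\theta/u$. The curvature operator of $\bar g$ is diagonal in the basis $e_i\wedge e_j$. For $\{i,j,k\}=\{1,2,3\}$, the sectional curvatures are
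$$K_{ij}=1-z_k,\qquad K_{k4}=-\frac{Ddu(e_k,e_k)}{u}=1-z_k+\frac1u .$$
This gives $\bar s$ and $P$, and it shows that $W_{ijij}=W_{k4k4}=-z_k$.

The tensor $T=u\,d\theta^2$ is Codazzi. Indeed, for $X$ tangent to $\Omega$ the only condition to check is
$$\bar D_XT(\partial_\theta,\partial_\theta)=-X(u)=\bar D_{\partial_\theta}T(X,\partial_\theta).$$
So $P$ is Codazzi, which is equivalent to $\delta W=0$.
\end{proof}

Fix $\epsilon>0$ and put $V=(|z|^2+\epsilon)^{1/2}$. Define
$$\lambda=\inf_{\psi}\ \frac{\int_\Omega u\,(6|\nabla\psi|^2+\bar s\psi^2)}{\int_\Omega uV\psi^2},$$
where $\psi$ runs over the non-zero functions in $C^\infty(\overline\Omega)$. Clearly $\lambda>0$.

\begin{lemma}\label{eig}
We have $\lambda\le2\sqrt6$. Moreover, there is a function $\psi\in C^\infty(\overline\Omega)$, positive on $\overline\Omega$, such that
\be\label{eigeq}
-6\bar\Delta\psi+\bar s\psi=\lambda V\psi .
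\ee
\end{lemma}

\begin{proof}
When $\delta W^+=0$ one has the Weitzenb\"ock formula \cite{Der}
$$\bar\Delta|W^+|^2=2|\bar DW^+|^2+\bar s|W^+|^2-36\det W^+$$
and the refined Kato inequality $|\bar DW^+|^2\ge\frac53\big|d|W^+|\big|^2$ \cite{GL,Gursky}. Also $36\det W^+\le2\sqrt6\,|W^+|^3$. By Lemma~\ref{weyl}, the function $S=|z|^2$ therefore satisfies
$$\bar\Delta S\ge\frac{5|dS|^2}{6S}+\big(\bar s-2\sqrt6|z|\big)S$$
where $S>0$. Where $S=0$ we have $dS=0$ and $\bar\Delta S\ge0$. For $\eta>0$ let $\varphi=(S+\eta)^{1/6}$. Then
$$6\bar\Delta\varphi\ge\frac{S}{S+\eta}\big(\bar s-2\sqrt6|z|\big)\varphi .$$
Multiply by $u\varphi$ and integrate. There is no boundary term, since $u=0$ on $\partial\Omega$. We get
$$\int_\Omega u\,(6|\nabla\varphi|^2+\bar s\varphi^2)\le2\sqrt6\int_\Omega uV\varphi^2+\eta^{1/3}\int_\Omega u\bar s .$$
As $z\not\equiv0$ on $\Omega$, letting $\eta\to0$ proves that $\lambda\le2\sqrt6$.

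The function $u$ is a smooth defining function of $\partial\Omega$, so we can use two results of Baouendi and Goulaouic \cite{BG}. First, the completion of $C^\infty(\overline\Omega)$ for the norm $\big(\int u(|\nabla\psi|^2+\psi^2)\big)^{1/2}$ embeds compactly in $L^2(\Omega)$. Second, a weak solution in this space of $-\dv(u\nabla\psi)+u\psi=F$, with $F\in H^k(\Omega)$, lies in $H^{k+1}(\Omega)$. Hence $\lambda$ is attained by some $\psi\ge0$, which solves (\ref{eigeq}) and is smooth on $\overline\Omega$. It is positive in $\Omega$ by the strong maximum principle.

It remains to prove positivity on $\partial\Omega$. For a large constant $C$, the operator
$$\mathcal P=u\Delta+\langle du,d\,\cdot\,\rangle-C$$
satisfies $\mathcal P\psi\le0$. For large $C'$ and small $\delta$, the function $b=1+C'u$ satisfies $\mathcal Pb>0$ on the collar $\{u\le\delta\}$. Choose $c>0$ with $\psi\ge cb$ on $\{u=\delta\}$. At a negative minimum of $\psi-cb$ on the collar, whether interior or on $\partial\Omega$, we would have $\mathcal P(\psi-cb)>0$. This is impossible, so $\psi\ge c$ on $\partial\Omega$.
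\end{proof}

\begin{proposition}\label{gap}
We have $\displaystyle\int_\Omega u|z|^2\ge2\int_{\partial\Omega}\Big(w+\frac1w\Big)$.
\end{proposition}

\begin{proof}
Let $v=\log\psi$ and $\tilde g=e^{2v}\bar g$. By (\ref{eigeq}), $\tilde g$ has scalar curvature $\tilde s=\lambda Ve^{-2v}$. Multiplying (\ref{eigeq}) by $u$ and restricting to the boundary gives
\be\label{bc}
\langle du,dv\rangle=1,\quad\text{that is,}\quad \nu(v)=-\frac1w\quad\text{on }\partial\Omega .
\ee

Let $\sigma_2$ denote the second elementary symmetric function of the eigenvalues of the Schouten tensor. In dimension four, the formula
$$\tilde P=P-\bar Ddv+dv\otimes dv-\tfrac12|dv|^2\bar g$$
yields the standard identity
$$e^{4v}\sigma_2(\tilde g)=\sigma_2(\bar g)+\overline{\dv}\,J,$$
where
$$J=P(dv)-(\tr P)\,dv+\tfrac12\big(\bar\Delta v\,dv-\bar Ddv(dv)+|dv|^2dv\big).$$
By Lemma~\ref{weyl}, $\sigma_2(\bar g)=\frac32(1+\frac1u)$. The field $J$ is tangent to $\Omega$, so $u\,\overline{\dv}J=\dv(uJ)$. Furthermore $uJ$ is smooth on $\overline\Omega$. By (\ref{bc}), its value on $\partial\Omega$ is
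$$uJ=-dv+\tfrac12\langle du,dv\rangle\,dv=-\tfrac12dv .$$
The divergence theorem, (\ref{bc}) and (\ref{ints}) now give
$$\int_\Omega ue^{4v}\sigma_2(\tilde g)=\frac32\int_\Omega(1+u)+\int_{\partial\Omega}\frac1{2w}
=\frac12\int_{\partial\Omega}\Big(w+\frac1w\Big).$$
On the other hand, $\sigma_2(\tilde g)\le\frac38(\tr\tilde P)^2=\tilde s^2/96$. So by Lemma~\ref{eig} the left side is at most
$$\frac{\lambda^2}{96}\int_\Omega uV^2\le\frac14\int_\Omega u\,(|z|^2+\epsilon).$$
Let $\epsilon\to0$.
\end{proof}

By (\ref{ints}), Proposition~\ref{gap} says that
$$\int_{\partial\Omega}w\Big(z(\nu,\nu)+2+\frac2{w^2}\Big)\le0 .$$
The expression in parentheses is $r(\nu,\nu)+|A|^2$, and $w$ is a positive constant on each component of $\partial\Omega$. So (\ref{hyp}) fails on at least one component, which is the required contradiction. The last assertion of Theorem~\ref{thmB} follows because $|A|^2=2/w^2>0$. \qed

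\begin{remark}
By the Gauss equation, $r(\nu,\nu)+|A|^2=3(1+w^{-2})-K_\Sigma$. Thus, with $s=6$, any non-Einstein solution in dimension three has a component $\Sigma$ of $\{f=-1\}$ with positive Euler characteristic and
$$\operatorname{area}(\Sigma)\,(1+w^{-2})\le\frac{4\pi}3 .$$
For the round sphere the left side equals $4\pi$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Amb} L. Ambrozio, On static three-manifolds with positive scalar curvature, {\it J. Differential Geom.} {\bf 107}, 1--45 (2017)
\bibitem{Bal} H. Baltazar, On critical point equation of compact manifolds with zero radial Weyl curvature, arXiv:1709.09681
\bibitem{BG} M.S. Baouendi and C. Goulaouic, R\'egularit\'e et th\'eorie spectrale pour une classe d'op\'erateurs elliptiques d\'eg\'en\'er\'es, {\it Arch. Rational Mech. Anal.} {\bf 34}, 361--379 (1969)
\bibitem{Besse} A.L. Besse, {\it Einstein Manifolds}, Springer-Verlag 1987
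\bibitem{BE} J.-P. Bourguignon and J.-P. Ezin, Scalar curvature functions in a conformal class of metrics and conformal transformations, {\it Trans. Amer. Math. Soc.} {\bf 301}, 723--736 (1987)
\bibitem{Der} A. Derdzi\'nski, Self-dual K\"ahler manifolds and Einstein manifolds of dimension four, {\it Compositio Math.} {\bf 49}, 405--433 (1983)
\bibitem{DGSW} \'O.J.C. Dias, G.W. Gibbons, J.E. Santos and B. Way, Static black binaries in de Sitter space, {\it Phys. Rev. Lett.} {\bf 131}, 131401 (2023)
\bibitem{FY} Y. Fang and W. Yuan, Brown--York mass and positive scalar curvature II: Besse's conjecture and related problems, arXiv:1806.07801
\bibitem{Gursky} M.J. Gursky, Four-manifolds with $\delta W^+=0$ and Einstein constants of the sphere, {\it Math. Ann.} {\bf 318}, 417--431 (2000)
\bibitem{GL} M.J. Gursky and C. LeBrun, On Einstein manifolds of non-negative sectional curvature, {\it Ann. Global Anal. Geom.} {\bf 17}, 315--328 (1999)
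\bibitem{He} H. He, Critical metrics of the volume functional on three-dimensional manifolds, arXiv:2101.05621
\bibitem{Hwang} S. Hwang, Critical points of the total scalar curvature functional on the space of metrics of constant scalar curvature, {\it Manuscripta Math.} {\bf 103}, 135--142 (2000)
\bibitem{LY} T. Li and J. Yu, Rigidity of critical point metrics under some Ricci curvature constraints, arXiv:2603.10645
\bibitem{Obata} M. Obata, Certain conditions for a Riemannian manifold to be isometric with a sphere, {\it J. Math. Soc. Japan} {\bf 14}, 333--340 (1962)
\bibitem{Orlik} P. Orlik, {\it Seifert Manifolds}, Lecture Notes in Math. 291, Springer-Verlag 1972
\bibitem{QY} J. Qing and W. Yuan, A note on static spaces and related problems, {\it J. Geom. Phys.} {\bf 74}, 18--27 (2013)
\bibitem{YCH} G. Yun, J. Chang and S. Hwang, Total scalar curvature and harmonic curvature, {\it Taiwanese J. Math.} {\bf 18}, 1439--1458 (2014); erratum, {\bf 20}, 699--703 (2016)
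\bibitem{toric} Compact toric Einstein four-manifolds, preprint, arXiv:2610.10425
\end{thebibliography}
\end{document}
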